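\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\MS}{\mathsf{MS}}
\newcommand{\lce}{\mathtt{lce}}
\newcommand{\op}{\texttt{(}}
\newcommand{\cl}{\texttt{)}}

\begin{document}
\title{Sublinear-work parallel string indexing and analysis in small space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A string of length $n$ on alphabet $[1..\sigma]$ fits in $O(n\log\sigma)$ bits, and so do its Burrows-Wheeler transform (BWT), its compressed suffix array and its compressed suffix tree. Sequential algorithms build these indexes within the same space in linear time, and in sublinear time when the alphabet is small. Parallel algorithms have lagged behind. To our knowledge, all those of polylogarithmic depth perform $\Omega(n)$ work, and the best one that builds the BWT in $O(n\log\sigma)$ bits performs $O(n\sqrt{\log n})$ work.

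We build the BWT, the compressed suffix array, the topology of the suffix tree and a constant-time longest common extension index with $O(n\log\sigma/\sqrt{\log n})$ work, in $O(\log^3 n)$ depth and in $O(n\log\sigma)$ bits, on a deterministic CREW PRAM. On constant alphabets the work is \emph{sublinear}: it improves the previous small-space bound by a factor of $\log n$, and it matches the fastest published sequential algorithms.

Within the same bounds we evaluate any fixed monadic second-order query at all nodes of the suffix tree, and we compute compact encodings of matching statistics, maximal unique matches and maximal repeats. For these problems we know of no previous algorithm with worst-case time $o(n)$, even on a single processor.
\end{abstract}

\section{Introduction}

The FM-index \cite{FM05}, the compressed suffix array (CSA) \cite{GV05} and the compressed suffix tree (CST) \cite{Sa07} take space proportional to the text they index. This is of limited use unless they can also be built in that space. Belazzougui, Cunial, K\"arkk\"ainen and M\"akinen \cite{BCKM} showed that $O(n)$ time and $O(n\log\sigma)$ bits suffice to build these indexes, and to solve a range of analysis problems by enumerating the nodes of the suffix tree. Munro, Navarro and Nekrich \cite{MNN17} built the CST deterministically within the same bounds.

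Linear time is not a lower bound, since the input occupies only $O(n/\log_\sigma n)$ machine words. Kempa and Kociumaka built the BWT in $O(n\log\sigma/\sqrt{\log n})$ time \cite{KK19}, and later did the same for compressed suffix arrays and trees \cite{KK23,KK26}. This progress has left two gaps.

The first gap is parallelism. On constant alphabets, suffix trees and the BWT can be built with linear work in polylogarithmic depth \cite{Ha97,FM96,EV14}, but these algorithms use $\Theta(n\log n)$ bits. In $O(n\log\sigma)$ bits, Fuentes-Sep\'ulveda, Navarro and Nekrich \cite{FNN20} build the BWT with $O(n\sqrt{\log n})$ work and $O(\log^3n/\log\sigma)$ depth. On DNA, this is $\log n$ times the work of the sequential algorithm.

The second gap is analysis. A suffix tree has $\Theta(n)$ nodes, so visiting them one by one cancels the benefit of a sublinear construction. Sublinear algorithms have been designed one problem at a time, for example for longest common substrings \cite{CKPR21} and shortest unique substrings \cite{CMPVZ26}, with no general tool comparable to the enumerator of \cite{BCKM}.

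In this paper we address both gaps. All our algorithms are deterministic and take
\[
O(n\log\sigma/\sqrt{\log n})\ \text{work},\qquad O(\log^3 n)\ \text{depth},\qquad O(n\log\sigma)\ \text{bits}.
\]
Our first result is an algorithm that moves an \emph{arbitrary} packed array from text order to suffix order and back, without writing down the suffix array (Theorem~\ref{thm:permute}). The BWT and the CSA follow from it. Our second result is the construction of the balanced parentheses of the suffix tree, many parentheses per operation (Theorem~\ref{thm:topology}). Our third result combines the two: every fixed query of monadic second-order logic can be evaluated on the entire suffix tree (Theorem~\ref{thm:meta}). Section~\ref{sec:analysis} applies these tools to matching statistics, longest common substrings, maximal unique matches and maximal repeats.

The overall plan is that of \cite{KK19}: sort a locally chosen sample of suffixes, and derive the order of the others by radix-sorting the characters to the left of the sample. We replace its synchronizing sets with minimizers \cite{SWA03,RHHMY04}, which we extend to periodic regions. Two further ingredients make the plan apply to arbitrary arrays and to trees. One is that the upper part of the suffix tree, including all its periodic paths, has a description of size $n^{1-\Omega(1)}$ from which it can be written a word at a time (Lemma~\ref{lem:skeleton}). The other is that a radix sort can be applied to the \emph{shape of a trie} by running tree automata on packed parentheses (Section~\ref{sec:forests}).

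We do not reach the ideal work bound of $O(n/\log_\sigma n)$, and we do not improve the sequential time for building the BWT. Any such improvement on binary strings would carry over to counting inversions \cite{KK19} and to dictionary matching \cite{KK25}. When $\log\sigma=\omega(\sqrt{\log n})$ our work is superlinear, although it still improves on \cite{FNN20} for all $\sigma=n^{o(1)}$. We make no claim of practicality.

\section{Definitions and preliminaries}

\subsection{Work, depth and space}

We use a CREW PRAM with words of $\Theta(\log n)$ bits and the usual arithmetic and bitwise operations. \emph{Work} is the total number of operations, and \emph{depth} is the number of parallel steps. A work bound is thus also a sequential time bound. Logarithms are binary, arrays start from zero, and $n$ is larger than a suitable constant. We assume $2\le\sigma\le n^{O(1)}$, and we set
\[
b=\lceil\log(\sigma+1)\rceil,\qquad N=\lceil nb/\log n\rceil,\qquad \kappa=\lceil\sqrt{\log n}\,\rceil .
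\]
A sequence of records is \emph{packed} if the records occupy consecutive bits of memory. The input is packed, so it takes $O(N)$ words.

\begin{definition}
A computation is \emph{within budget} if it is deterministic and takes $O(N\kappa)=O(n\log\sigma/\sqrt{\log n})$ work, $O(\log^3n)$ depth and $O(N)$ words of space.
\end{definition}

A quantity is \emph{negligible} if it is $O(n^c)$ for a constant $c<1$, and we omit negligible additive terms from work and space bounds. In particular, we use lookup tables indexed by at most $(\log n)/2$ bits. Each table is built once, by one processor per entry, in $O(\log^3 n)$ steps.

The following standard operations on $m$ words take $O(m)$ work, $O(m)$ words and $O(\log m)$ depth \cite{Ja92,BSV93}: prefix sums, possibly segmented; merging; computing the depths of the nodes of a forest; finding the nearest smaller (or smaller or equal) value on each side of every entry of an array; preprocessing for constant-time range-minimum queries; and tree contraction. Given a binary tree whose nodes apply functions on a fixed finite set, tree contraction computes the values at all nodes, bottom-up or top-down.

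\subsection{Strings and string indexes}

The text is $T[0..n)\in[1..\sigma]^{n-1}\#$, where $\#=0$. We extend it to all integer positions by setting $T[i+n]=T[i]$, and we identify positions modulo $n$. Let $R_i=T[i]T[i+1]\cdots$. The strings $R_0,\dots,R_{n-1}$ have the same order and the same longest common prefixes as the suffixes of $T$. We call this the \emph{suffix order} of the positions. For $i\ne j$, we write $\lce(i,j)$ for the length of the longest common prefix of $R_i$ and $R_j$.

The suffix array $\SA$ lists the positions in suffix order. We set $\BWT[r]=T[\SA[r]-1]$, and we define $\psi$ by $\SA[\psi(r)]\equiv\SA[r]+1 \pmod n$. Equivalently, a stable sort of $\BWT$ moves entry $\psi(r)$ to index $r$. The \emph{trie} of a set $V$ of positions is the compact trie of $\{R_i:i\in V\}$, in which every internal node has at least two children. The suffix tree is the trie of all positions.

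\subsection{Forests and queries}

We write an ordered forest as a packed string. A leaf is the symbol $\bullet$, and an internal node is a pair of parentheses around its children. A node may carry a label of $O(1)$ bits, stored with its symbols. The \emph{cluster} of a node is the set of leaves in its subtree. A tree without unary nodes is determined by the order of its leaves and by its clusters.

A \emph{query} is a fixed formula $\varphi(x)$ of monadic second-order logic. It may quantify over nodes and over sets of nodes, and it may refer to labels, ancestry and left-to-right order. It \emph{selects} the nodes $x$ at which it holds. Hidden constants depend on the formula. We use the following classical result \cite{TW68,Do70}: for every query there is a deterministic bottom-up finite automaton on the first-child/next-sibling binary encoding that accepts a forest with one flagged node if and only if that node is selected.

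\section{Building blocks and techniques}

\subsection{Operations on packed strings}

\begin{lemma}\label{lem:packed}
Let $\beta$ be the total number of bits in the input and in the output, and assume that records have $O(\log n)$ bits. The following take $O(\log n+\beta/\log n)$ work, $O(\log n)$ depth and $O(\beta)$ bits.
\begin{enumerate}
\item[(a)] Concatenating $k$ strings (with $O(k)$ additional work and words), reversing a string, or writing a power of a string.
\item[(b)] Scanning: given $O(1)$ aligned strings, replacing every tuple of aligned records by a possibly empty string of at most proportional size, computed with $O(1)$ word operations.
\item[(c)] Indexing a bitvector for constant-time rank and select queries.
\item[(d)] Merging: given strings $Z_0,Z_1$, each cut into nonempty chunks by a bitvector, and given control bits $c_1,c_2,\dots$, writing for $k=1,2,\dots$ the next unused chunk of $Z_{c_k}$.
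\end{enumerate}
\end{lemma}
\begin{proof}
To concatenate, cut the strings into fragments of at most one word and compute their offsets by prefix sums. Cut them again at the word boundaries of the output, and add up the shifted fragments of each output word. For a power, first double the string until it fills a word. For reversal and scanning, cut the input into \emph{blocks} of a small constant fraction of $\log n$ bits, process each block by table lookup, and concatenate. If records are too long for a table, a block is one record and we process it directly. Part (c) is due to Shun \cite[Section 5.1]{Sh20}.

For (d), consider the sequential process that copies one record at a time, with one head on each of $Z_0$, $Z_1$ and the control string. Call \emph{event} a moment at which a head is about to use a new block. At an event, the positions of the other two heads follow from $O(1)$ rank and select queries. For example, if the head of $Z_0$ is in its $r$-th chunk, the current control bit is the $r$-th zero. If this bit is $c_k$, then exactly $k-r$ chunks of $Z_1$ have been used. We merge the three lists of events by output position. Between consecutive events each head reads from a single block, so one lookup yields that part of the output.
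\end{proof}

Scanning lets us filter a string by a bitvector. Two filters and a concatenation give a \emph{partition}, that is, a stable sort by one control bit per record. A merge with the same control bits undoes the partition.

\subsection{Sorting}

A binary radix sort of $r$-bit symbols consists of $r$ partitions, starting from the least significant bit. We call their control bitvectors the \emph{radix strings} of the sequence. The next lemma is a packed form of the $O(m\sqrt{\log m})$ work bound for parallel integer sorting \cite{HS02}, and we include a proof.

\begin{lemma}\label{lem:sort}
A packed sequence of $m\le n^{O(1)}$ records of $r=O(\log n)$ bits can be stably sorted by any field, and the radix strings of that field can be computed, with $O(mr/\kappa)$ work, $O(\log^2n)$ depth and $O(mr)$ bits. If $r\ge\kappa$ and the field has at most $\kappa$ bits, then $O(m)$ work and $O(\kappa\log n)$ depth suffice.
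\end{lemma}
\begin{proof}
If $r<\kappa$, we perform at most $r$ partitions, with $O(mr^2/\log n)=O(mr/\kappa)$ work. Otherwise it suffices to prove the last claim and to apply it $\lceil r/\kappa\rceil$ times.

Cut the sequence into groups of $4^\kappa$ records. In every group, pack the pairs (field, index in the group), which have at most $3\kappa$ bits, and sort them by $\kappa$ partitions. This takes $O(m\kappa^2/\log n)=O(m)$ work overall. Then reorder the full records inside each group, with one processor per output word. Find by binary search the range of every field value in every group, and concatenate these $O(m/2^\kappa+2^\kappa)$ ranges, ordered by value and then by group. To obtain the radix strings, extract the fields before sorting and apply $\kappa$ partitions to their whole sequence. This also takes $O(m)$ work.
\end{proof}

In particular, sorting $O(N)$ words is within budget.

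\subsection{Evaluating queries on packed forests}\label{sec:forests}

The next lemma combines the two-pass evaluation of queries \cite{FGK03} with Jacobson's observation that matching parentheses connect few pairs of blocks \cite{Ja89}.

\begin{lemma}\label{lem:query}
Given a packed forest of $m=O(n)$ symbols, the nodes selected by a query can be marked with $O(m/\kappa)$ work, $O(\log^2n)$ depth and $O(m)$ bits.
\end{lemma}
\begin{proof}
A \emph{pass} reads the string in one direction, with a fixed finite set $Q$ of states, and records its states at every symbol. The next state depends on the current state and symbol. At the second parenthesis of a pair, it also depends on the state and the symbol seen at the first one.

Two passes evaluate the query. A right-to-left pass runs the automaton of the query with no node flagged, and records at each node the states of its first child and of its next sibling. A left-to-right pass then computes, for each node, the set of states that lead to acceptance when placed at that node. The sets of the first child and of the next sibling are determined by the set of the node and by the recorded data. A node is selected if and only if its transition, taken with the flag on, lands in its set. By symmetry, it remains to implement a left-to-right pass.

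Cut the string into blocks of $\lfloor\delta\log n\rfloor$ symbols, for a small constant $\delta>0$. The \emph{height} of a prefix is its number of opening parentheses minus its number of closing parentheses. The \emph{level} of a pair is the height just after it opens. Let $\mu_k$ be the minimum height in block $k$, both ends included. For $k<k'$, let $\nu$ be the minimum height from the end of block $k$ to the beginning of block $k'$. A pair of level $h$ opens in block $k$ and closes in block $k'$ exactly when
\[
\max(\mu_k,\mu_{k'})<h\le\nu .
\]
If such pairs exist, we call their set a \emph{bundle}. In this case all blocks strictly between $k$ and $k'$ have a larger minimum than both. Hence $k'$ is the nearest block to the right of $k$ with $\mu_{k'}\le\mu_k$, or $k$ is the nearest block to the left of $k'$ with $\mu_k\le\mu_{k'}$. Thus there are $O(m/\log n)$ bundles, and we find them and their levels using nearest smaller values and range minima.

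The \emph{left part} of a bundle extends from its first to its last opening parenthesis, and the \emph{right part} is defined symmetrically. All parts are disjoint, and we locate them by lookup. We sort their endpoints together with the block boundaries. Every remaining piece is balanced, because a pair that lies inside a block cannot enclose a parenthesis matched outside that block. By regarding bundles as internal nodes and the remaining pieces as leaves, we obtain an explicit forest with $O(m/\log n)$ nodes.

A balanced string $U$ acts as a function $F_U:Q\to Q$, which we find by lookup for each piece. For a bundle with parts $L$ and $R$, the function $F_{LUR}$ depends only on $L$, $R$ and $F_U$, so one lookup gives the map $F_U\mapsto F_{LUR}$. Concatenation corresponds to composition. Since there are constantly many functions on $Q$, tree contraction on the first-child/next-sibling encoding computes the function of every subtree and of the interior of every bundle. A top-down contraction then computes the state in which each piece and each bundle is entered. A last lookup yields all states inside a piece, or inside the two parts of a bundle, and we concatenate the results.
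\end{proof}

To \emph{restrict} a forest to a set of marked leaves means to keep those leaves, and those internal nodes that have marked leaves in the subtrees of at least two children. The clusters of the result are the nonempty intersections of the old clusters with the marked set. Thus the trie of a set restricts to the trie of any subset. Restriction takes one query and one filter.

Given one control bit per leaf, to \emph{split} a forest means to concatenate its restriction to the leaves with bit zero and its restriction to the leaves with bit one. A split moves the leaves exactly as a partition does, and its output has at most three symbols per leaf. Here and below, we attach a packed string of labels to the leaves with a merge, and we extract it with a filter.

\section{Sampling the suffixes}

Let $\tau=\lfloor\log n/(100b)\rfloor$. In this section we assume $\tau\ge2$, except in Lemma~\ref{lem:dc}. Then $n/\tau=O(N)$, and there are at most $n^{k/100}$ strings of length $k\tau$. We will assign to every position $i$ a prefix $K_i$ of $R_i$, called its \emph{key}, and a \emph{step} $d_i\in[1..\tau]$ that depends only on the key. The positions $i+d_i$ will take only $O(N)$ distinct values.

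\subsection{Runs, keys and anchors}

A \emph{run} is an inclusion-maximal interval $[s,e)$ of length at least $3\tau$ on which $T$ has a period of at most $\tau$. Runs do not contain $\#$. By the periodicity lemma \cite{FW65}, a string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. Hence distinct runs overlap in fewer than $2\tau$ positions, and every substring of length $3\tau$ of a run has the same smallest period as the run. It follows that consecutive runs start more than $\tau$ positions apart, that the total length of all runs is $O(n)$, and that any $\tau$ consecutive positions meet $O(1)$ runs.

Whether a run starts or ends at a position depends on $3\tau+1$ nearby characters. We list all starts and ends with one lookup per block of $\tau$ positions, we pair them in order, and we store with every block the runs that it meets. We also compute the frequency of every substring of length $5\tau$. To do so, we sort the strings $T[k\tau..(k+6)\tau)$, and we charge the multiplicity of each distinct one to its first $\tau$ substrings of length $5\tau$, treating the last incomplete block separately. All of this is within budget.

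Let $X_i=T[i..i+4\tau)$ and $Y_j=T[j..j+3\tau)$. Call $j$ \emph{periodic} if $Y_j$ has a period of at most $\tau$. Let $h$ be a function from strings of length $3\tau$ to integers, to be chosen in Lemma~\ref{lem:anchors}.

\begin{definition}\label{def:key}
If none of $i+1,\dots,i+\tau$ is periodic, then $K_i=X_i$, and $d_i$ is the smallest $a\in[1..\tau]$ that minimizes $h(Y_{i+a})$. Otherwise, let $j$ be the first periodic position among them, and let $[s,e)$ be the run that contains $[j,j+3\tau)$. Then $K_i=T[i..\max(i+4\tau,e+1))$, and $d_i\in[1..\tau]$ is defined by $i+d_i\equiv e\pmod\tau$.
\end{definition}

String $X_i$ determines which case applies. In the second case it also determines $j-i$ and the period of the run, and $K_i$ includes the first character that breaks this period. Therefore:
\begin{equation}\label{eq:consistent}
\text{if $K_i$ is a prefix of $R_{i'}$, then $K_{i'}=K_i$ and $d_{i'}=d_i$.}
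\end{equation}
In particular, no key is a proper prefix of another key.

Call $X=X_i$ \emph{open} if the second case applies and $e\ge i+4\tau$. This depends only on $X$. If $X_i$ is not open, then $K_i=X_i$. If $X$ is open, let $p$ be the smallest period of the run, let $X^{(t)}$ be $X$ extended by $t$ characters according to this period, and let $c_t$ be the next character of this extension. The keys that start with $X$ have the form $X^{(t)}c$, with $0\le t<n$ and $c\neq c_t$, and their step is congruent to $t$ modulo $\tau$. In lexicographic order, those with $c<c_t$ come first, by increasing $t$. Those with $c>c_t$ follow, by decreasing $t$. In both groups ties are broken by $c$.

Thus every key has an order-preserving \emph{code} of $O(\log n)$ bits, namely $X$, or $(X,0,t,c)$, or $(X,1,n-t,c)$, padded to a common length. Given $i$, we obtain the code and the step in constant time from a table and from the stored runs. The longest common prefix of two distinct keys also takes constant time: it is that of their first $4\tau$ characters if these differ, and otherwise it has length $4\tau+\min(t,t')$.

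\begin{lemma}\label{lem:anchors}
Within budget, we can choose $h$ and list a set $A$ of $O(n/\tau)$ positions, called \emph{anchors}, that contains $i+d_i$ for every $i$. For an anchor $x$, the $\tau$ bits that tell whether $d_{x-a}=a$, for $a\in[1..\tau]$, can then be computed in constant time.
\end{lemma}
\begin{proof}
For every run $[s,e)$ we put in $A$ the positions of $(s-\tau,e)$ that are congruent to $e$ modulo $\tau$. These are $O(n/\tau)$ positions, and they cover the second case of Definition~\ref{def:key}.

Let $z=\lfloor\tau/2\rfloor$. Call $j$ a \emph{candidate} if, on one of the intervals $[j-z..j]$ and $[j..j+z]$, the strings $Y$ are pairwise distinct and $Y_j$ minimizes $h$. In the first case of Definition~\ref{def:key} the strings $Y_{i+1},\dots,Y_{i+\tau}$ are distinct, since two equal ones would have a period smaller than $\tau$. Hence $i+d_i$ is a candidate.

Let $q$ be a prime in $(2^{3\tau b},2^{3\tau b+1}]$, read strings as integers, and let $h$ be a random polynomial of degree at most four modulo $q$. Its values are 5-wise independent, so the standard fourth-moment argument applies. Fix an interval as above on which the strings are distinct, and condition on $h(Y_j)=u$. The number of smaller values in the interval has mean $\mu=zu/q$ and fourth central moment at most $\mu+3\mu^2$. For $\mu\ge1$, this number is therefore zero with probability at most $4/\mu^2$. Averaging over $u$, position $j$ is a candidate with probability $O(1/\tau)$. Some polynomial thus has $O(n/\tau)$ candidates.

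Whether $j$ is a candidate depends only on $h$ and on $T[j-\tau..j+4\tau)$. Using the substring frequencies, we count the candidates of all $q^5=O(n^{0.15})$ polynomials in parallel, with negligible work. We keep the best polynomial, and we add its candidates to $A$ with one lookup per block.

For the last claim, note that if $X_{x-a}$ is open then its run covers $[x+\tau,x+3\tau)$. At most one run $[s,e)$ does so. All $\tau$ bits are therefore given by a table indexed by $T[x-\tau..x+4\tau)$ and by $(e-x)\bmod\tau$.
\end{proof}

\subsection{Sorting the anchors}

The map $i\mapsto i+d_i$ organizes the anchors into a forest. We sort it with the difference cover recursion of \cite{KSB06}, in the form for trees given in \cite{FLMM09}.

\begin{lemma}\label{lem:dc}
Let $V$ be a set of positions. Assume that every $v\in V$ has a prefix $K_v$ of $R_v$ and a step $1\le d_v\le|K_v|$, that (\ref{eq:consistent}) holds on $V$, and that $v+d_v\in V$ whenever $K_v$ does not contain $\#$. Assume that order-preserving codes of $O(\log n)$ bits, and longest common prefixes of distinct keys, are available in constant time. Then we can sort $V$ in suffix order, write its trie, and support $\lce$ on $V$ in constant time, with $O(|V|\kappa)$ work, $O(\log^3n)$ depth and $O(|V|)$ words.
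\end{lemma}
\begin{proof}
If $K_v$ contains $\#$, then no other position has this key, and we make $v$ a root. Otherwise the parent of $v$ is $v+d_v$, which lies in $(v,n)$. We link nodes to their parents by sorting, we compute depths, and we let $V'$ be $V$ without the most frequent class of depths modulo three. Thus $|V'|\le 2|V|/3$.

For $v\in V'$, consider $v$, its parent and its grandparent, stopping early at a root. Let $K'_v$ be the shortest prefix of $R_v$ that covers the keys of these nodes. If none of them is a root, let $d'_v$ be the sum of their steps, which leads to a node of $V'$. Otherwise $K'_v$ contains $\#$, and we set $d'_v=1$. Applying (\ref{eq:consistent}) up to three times proves it for the new keys. The new keys are ordered like the triples of old codes. We sort the triples and use their ranks as new codes. We compute the longest common prefix of consecutive distinct new keys in constant time from the old keys, and we index these lengths for range minima. Then we recurse on $V'$.

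Now let $u\ne v$ be in $V$. Among the shifts $0,1,2$ there is one that takes the depths of both nodes out of the removed class. We follow the two parent pointers at most that many times, as long as the keys are equal. Equal keys have equal steps and do not belong to roots. So we reach either two distinct keys or two nodes of $V'$, and in both cases we obtain the order of $R_u$ and $R_v$, as well as $\lce(u,v)$, in constant time.

We sort $V\setminus V'$ by code and by rank of the parent, and we merge it with $V'$ using this comparison. We compute $\lce$ for consecutive positions and index the values for range minima. There are $O(\log n)$ levels of recursion, of geometrically decreasing size, and each uses $O(1)$ sorts. Finally, the nearest smaller values in the array of consecutive $\lce$ values delimit the clusters of the trie. We remove duplicate clusters and write the parentheses by sorting their endpoints.
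\end{proof}

We apply Lemma~\ref{lem:dc} to $A$, and we address anchors by rank queries on a bitvector that marks them. Two arbitrary positions $i\ne j$ either have distinct keys, or satisfy $\lce(i,j)=d_i+\lce(i+d_i,j+d_i)$ with both arguments in $A$. Hence $\lce$ is now supported in constant time on all of $T$. For the same reason, any $O(N)$ positions can be sorted within budget, by the code of $K_i$ and by the rank of anchor $i+d_i$.

\subsection{The skeleton}

The positions that share a key form an interval in suffix order, which we call a \emph{group}. There can be $\Theta(n)$ groups, for example when $T$ is unary, so we cannot afford to list them. We describe them instead by the following tree.

For a key $K$ shared by $f(K)>0$ positions, let $B(K)$ be a pair of parentheses around $f(K)$ leaves. Every such leaf is labeled by the step of $K$, and by a bit that tells whether it is the first leaf of $B(K)$. If $f(K)=0$, then $B(K)$ is empty. For an open string $X$, let
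\[
P_t=\op\,\prod_{c<c_t}B(X^{(t)}c),\qquad Q_t=\prod_{c>c_t}B(X^{(t)}c)\,\cl ,
\]
where products are concatenations by increasing $c$. If no key $X^{(t)}c$ occurs, we take both $P_t$ and $Q_t$ to be empty.

\begin{definition}
The \emph{skeleton} is obtained from the uncompacted trie of the strings $X_i$ by placing, below the node of each such string $X$, the tree $B(X)$ if $X$ is not open, and the tree $P_0P_1\cdots P_{n-1}Q_{n-1}\cdots Q_1Q_0$ if $X$ is open.
\end{definition}

The skeleton has $O(n)$ symbols. By the order of keys described above, its $r$-th leaf corresponds to position $\SA[r]$. The pair of parentheses contributed by $P_t$ and $Q_t$ encloses exactly the positions $i$ such that $R_i$ starts with $X^{(t)}$.

\begin{lemma}\label{lem:skeleton}
After a preprocessing within budget, the following holds. Given a map from the labeled symbols of the skeleton to possibly empty strings of $O(1)$ bits, we can write the image of the skeleton with $O(\beta/\log n)$ work, $O(\log n)$ depth and $O(\beta)$ bits, where $\beta$ is the length of the image.
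\end{lemma}
\begin{proof}
The trie of the strings $X_i$ has negligible size. It follows from the substring frequencies, and so does $f(X)$ when $X$ is not open.

Let $X$ be open, with period $p$. Write $X^{(t)}=UV$, where $V$ is the longest suffix with period $p$. Then $|U|\le\tau$, and $U$ does not depend on $t$. Call $T[e-3\tau..e]$ the \emph{ending} of run $[s,e)$. The occurrences of $X^{(t)}c$ correspond one-to-one to the runs whose ending equals the last $3\tau+1$ characters of $X^{(t)}c$, and which in addition:
\begin{itemize}
\item have length at least $|V|$, if $U$ is empty;
\item have length exactly $|V|$ and are preceded by $U$, otherwise.
\end{itemize}
We sort the runs by ending, then by length, then by the $\tau$ preceding characters read backwards. Any value $f(X^{(t)}c)$ is then the size of a range that we find by binary search.

Call $t$ \emph{exceptional} if the length of some run lies in $[t..t+5\tau^2]$. Since the runs have total length $O(n)$, they have $O(\sqrt n)$ distinct lengths, so there are $O(\tau^2\sqrt n)$ exceptional values. Assume that $t$ is not exceptional, and replace it by $t+p\tau$. This changes neither $U$, nor the ending, nor $c_t$, nor the step. Both values of $|V|$ lie in $[t..t+5\tau^2]$, which contains no run length, so the frequencies do not change either. Therefore
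\[
P_{t+p\tau}=P_t\quad\text{and}\quad Q_{t+p\tau}=Q_t .
\]
On a maximal interval of values that are not exceptional, the product of the $P_t$ is thus a power of the product of its first $p\tau$ factors, followed by some initial factors. The symmetric statement holds for the $Q_t$.

It follows that we need $f(X^{(t)}c)$ only for exceptional $t$, and for the first $p\tau$ values of each of the $O(\sqrt n)$ remaining intervals. There are at most $n^{0.04}$ strings $X$ and at most $n^{0.01}$ characters, so the number of such triples $(X,t,c)$ is negligible. We compute all their frequencies in the preprocessing.

The skeleton is now an expression of negligible size, with a constant number of nested levels of concatenations and powers. We discard powers with exponent zero, apply the given map to the symbols, and evaluate the expression level by level with Lemma~\ref{lem:packed}(a). The strings built at one level occur as disjoint substrings of the output, so their total length is at most $\beta$.
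\end{proof}

\section{Building the Burrows-Wheeler transform}

We keep assuming $\tau\geq2$ until Theorem~\ref{thm:permute}. For $a\in[0..\tau]$, let $L_a$ be the list of all anchors $x$, ordered by $R_{x-a}$. We know $L_0$, and $L_{a+1}$ results from $L_a$ by a stable sort on $T[x-a-1]$. Position $i$ is represented by anchor $i+d_i$ in list $L_{d_i}$.

The lists have $\Theta(n)$ elements in total, so we write only some of them explicitly. We use the alternation of explicit and packed levels that underlies fast wavelet tree construction \cite{BGKS15,MNV16}.

\begin{lemma}\label{lem:levels}
Assume that every anchor $x$ holds packed entries $z(x,0),\dots,z(x,\tau)$ of $O(b)$ bits each. Within budget we can write, for every $a$, the packed string of all entries $z(x,a)$ in the order of $L_a$. The inverse transformation is also within budget.
\end{lemma}
\begin{proof}
Let $m=|A|=O(N)$ and $g=\lceil\kappa/b\rceil$. We compute the lists $L_0,L_g,L_{2g},\dots$ one after the other, keeping only the current one. Each follows from the previous one by a stable sort on $g$ characters. By Lemma~\ref{lem:sort}, all these sorts amount to $O(1+\tau b/\kappa)=O(\kappa)$ rounds, each of $O(m)$ work and $O(\kappa\log n)$ depth. From an explicit list $L_a$ we read off the entries $z(x,a)$ with $O(m)$ work.

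If $g>1$, we must also handle the levels $a+1,\dots,a+g-1$ that do not exceed $\tau$. For every anchor we form a record with the characters and the entries of these levels, which takes $O(\kappa)$ bits. We pack the records in the order of $L_a$. We move from one level to the next by $b$ partitions, and we extract the entries of the level by a scan. There are $O(\kappa)$ such operations, each of $O(m\kappa/\log n)$ work, so they take $O(m)$ work and $O(\kappa\log n)$ depth in total. Since there are $O(\kappa)$ explicit lists, the claimed bounds follow.

For the inverse, we perform the same partitions and save their control bits. We then undo them by merges, inserting the entries of each level into the records on the way. The records end up in the order of the explicit list $L_a$, which tells to which anchor each one belongs.
\end{proof}

\begin{lemma}\label{lem:interleave}
Assume that for every $a\in[1..\tau]$ we have a packed string with one nonempty chunk for each position of step $a$, in suffix order, and that these strings take $O(nb)$ bits in total. Within budget we can write all chunks in suffix order. If every chunk is one record, the inverse transformation is also within budget.
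\end{lemma}
\begin{proof}
We merge the strings along a balanced binary tree on $[1..\tau]$. The control string of a node is an image of the skeleton: map to zero the leaves whose step belongs to the left child, map to one those whose step belongs to the right child, and erase all other symbols. The control strings on one level of the binary tree have at most $n$ bits in total. By Lemmas~\ref{lem:skeleton} and~\ref{lem:packed}(d), each of the $\lceil\log\tau\rceil$ levels takes $O(N)$ work and $O(\log n)$ depth, and we keep one level at a time. For the inverse, we descend the binary tree and filter.
\end{proof}

\begin{theorem}\label{thm:permute}
Given $T$ and a packed array $Z[0..n)$ with entries of $O(b)$ bits, the packed array $Z[\SA[0]],\dots,Z[\SA[n-1]]$ can be computed within budget. Conversely, $Z$ can be recovered from this array within budget.
\end{theorem}
\begin{proof}
If $\tau\le1$, then $N=\Omega(n)$. We apply Lemma~\ref{lem:dc} to all positions, with $K_i=T[i]$ and $d_i=1$, and we permute using $\SA$ itself.

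Otherwise, let $z(x,a)$ consist of $Z[x-a]$ and of a flag that tells whether $d_{x-a}=a$. By Lemma~\ref{lem:anchors}, all entries of an anchor can be assembled with $O(1)$ lookups. We apply Lemma~\ref{lem:levels} and keep the flagged entries. String $a$ now lists $Z[i]$ for exactly the positions $i$ of step $a$, in suffix order, and Lemma~\ref{lem:interleave} completes the computation.

For the converse, we invert Lemma~\ref{lem:interleave}, we insert zeros at the entries that are not flagged by a merge, and we invert Lemma~\ref{lem:levels}. Every anchor $x$ then holds $Z[x-\tau..x)$, with zeros at the positions that it does not represent. We shift this fragment into the $O(1)$ output words that it overlaps, sort the fragments by output word, and add up those of each word. This gives $Z$, since every position is represented exactly once.
\end{proof}

Setting $Z[i]=T[i-1]$ gives the following result.

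\begin{theorem}\label{thm:bwt}
The BWT of a packed string of length $n$ on alphabet $[1..\sigma]$ can be built on a deterministic CREW PRAM with $O(n\log\sigma/\sqrt{\log n})$ work, $O(\log^3n)$ depth and $O(n\log\sigma)$ bits of space.
\end{theorem}

\section{Building string indexes}

If $\tau\le1$, Lemma~\ref{lem:dc} already provides the suffix array, the suffix tree and $\lce$ queries within budget. In the proofs of this section we thus assume $\tau\ge2$.

\subsection{Building the compressed suffix array}

\begin{theorem}\label{thm:csa}
For every constant $\epsilon>0$, we can build within budget a data structure of $O(n\log\sigma)$ bits that returns $\SA[r]$ in $O(1+\log_\sigma^\epsilon n)$ time.
\end{theorem}
\begin{proof}
We build the layers of Grossi and Vitter \cite{GV05}. Let $D=\max(2,\lceil\tau^\epsilon\rceil)$, and let $k=O(1)$ be the smallest integer with $D^k\ge\tau$. For $j<k$, let $T_j$ be obtained by reading every $D^j$ characters of $T$ as one positive character, padding the last block with zeros, and appending a new terminator. Apart from the terminator, the suffixes of $T_j$ are ordered like the suffixes of $T$ at multiples of $D^j$. String $T_j$ has $O(nb)$ bits, length $\Omega(n/\log n)$ and a negligible alphabet size, so Theorems~\ref{thm:permute} and~\ref{thm:bwt} apply to it within our budget.

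Layer $j$ consists of function $\psi$ of $T_j$, and of a bitvector, indexed for rank, that marks in suffix order the positions of $T_j$ divisible by $D$, except the terminator. We obtain the bitvector from Theorem~\ref{thm:permute}. The last layer is the sorted list of the $O(N)$ positions of $T$ divisible by $D^k$. A query applies $\psi$ at most $D$ times, until it reaches the terminator, whose position is known, or a marked suffix, whose position it obtains from the next layer. It then subtracts the number of applications.

It remains to represent $\psi$. We use the Elias-Fano encoding, whose sequential packed construction is described in \cite{BP16}. Let the characters of $T_j$ have $r$ bits, and cut its BWT into $u$ blocks of at most $2^r$ characters. Attach to every character its offset in its block, insert before every block $2^r$ dummy records, one per character, and stably sort all records by character. They take $O(nb)$ bits, so Lemmas~\ref{lem:packed} and~\ref{lem:sort} apply. The real record of rank $i$ comes from index $\psi(i)$ of the BWT. If $y$ dummies precede it, then it comes from block $(y-1)\bmod u$, and it stores its offset. Hence one select query evaluates $\psi$.
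\end{proof}

\subsection{Building the compressed suffix tree}

We now repeat the construction of the BWT with trees in place of lists.

\begin{theorem}\label{thm:topology}
The packed balanced parentheses of the suffix tree of $T$ can be written within budget.
\end{theorem}
\begin{proof}
Let $\mathcal T_a$ be the trie of the positions $\{x-a:x\in A\}$. Its leaves are in the order of $L_a$. Lemma~\ref{lem:dc} gives $\mathcal T_0$. Lemma~\ref{lem:levels} gives, for every $a$, the characters $T[x-a-1]$ in the order of $L_a$, and Lemma~\ref{lem:sort} gives their radix strings.

Apply to $\mathcal T_a$ the $b$ splits controlled by these radix strings. The result has one tree for each character $c$ that occurs, in increasing order of $c$, namely the restriction of $\mathcal T_a$ to the positions preceded by $c$. Prepending the same character to a set of strings does not change the shape of its trie. Thus we obtain $\mathcal T_{a+1}$ by enclosing the forest in a pair of parentheses, if it has more than one tree. In total we perform $\tau b=O(\log n)$ splits on $O(|A|)$ symbols each. By Lemma~\ref{lem:query}, they take $O(\tau b|A|/\kappa)=O(nb/\kappa)$ work and $O(\log^3n)$ depth. All tries $\mathcal T_a$ together take $O(n)$ bits.

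Next, for $a\ge1$, we restrict $\mathcal T_a$ to the positions of step $a$, using the flags from the proof of Theorem~\ref{thm:permute}. These positions form a union of groups. An image of the skeleton marks the first leaf of each of these groups. With one query, we delete every internal node whose cluster contains a marked leaf other than its first leaf, that is, every node that meets two groups. The label of any node in the trie of a group starts with the key of the group, so by (\ref{eq:consistent}) no position outside the group lies below it. Hence what remains is exactly the concatenation of the tries of the groups of step $a$.

We cut this string into chunks, one per leaf, each consisting of the leaf, of the opening parentheses directly before it, and of the closing parentheses directly after it. Chunk boundaries depend on two adjacent symbols, so a scan finds them. Lemma~\ref{lem:interleave} now yields the tries of all groups in suffix order. We write the skeleton without its labels, and we replace its $r$-th leaf by the $r$-th chunk. This is one more merge, in which the other string consists of the parentheses of the skeleton.

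In the resulting tree, every cluster is the set of all positions $i$ such that $R_i$ starts with some fixed string, so it is a cluster of the suffix tree. Conversely, let $W$ be the label of an internal node of the suffix tree. If some key is a prefix of $W$, the node occurs in the trie of that group. Otherwise $W$ is the longest common prefix of two distinct keys. Then $W$ is a prefix of some $X_i$, or it equals $X^{(t)}$ for a key $X^{(t)}c$ that occurs, and in both cases its cluster occurs in the skeleton. The two trees thus have the same clusters. Restricting our tree to all its leaves removes its unary nodes and gives the suffix tree.
\end{proof}

A CST consists of a CSA, of the topology of the suffix tree, and of a structure that returns the longest common prefix of adjacent suffixes \cite{Sa07}. For the last component we use $\lce(\SA[r-1],\SA[r])$.

\begin{theorem}\label{thm:cst}
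The compressed suffix array, the suffix tree topology, and a constant-time $\lce$ index of a packed string can be built on a deterministic CREW PRAM with $O(n\log\sigma/\sqrt{\log n})$ work, $O(\log^3n)$ depth and $O(n\log\sigma)$ bits of space.
\end{theorem}

\section{String analysis}\label{sec:analysis}

\subsection{Queries on the suffix tree}

A \emph{marking} is a packed bitvector indexed by text positions. It assigns a label to every leaf of the suffix tree.

\begin{theorem}\label{thm:meta}
Fix a query. Given $T$ and a constant number of markings, we can compute within budget the selected nodes of the suffix tree, as marks on its parentheses, their number, and the marking that consists of the selected leaves.
\end{theorem}
\begin{proof}
Build the tree with Theorem~\ref{thm:topology}. Move the markings to suffix order with Theorem~\ref{thm:permute}, attach them to the leaves, and apply Lemma~\ref{lem:query}. A scan and a rank query count the selected nodes. Finally, extract the bits of the leaves and move them back to text order.
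\end{proof}

Since the output is again a marking, any constant number of queries can be chained, and they can alternate between the suffix tree of the text and that of its reverse. Leaf labels can also be supplied in suffix order. In particular, a scan gives the label that tells whether $\BWT[r]\ne\BWT[r-1]$. We call a leaf with this property a \emph{change}.

In what follows, $S$ and $P$ are packed strings on $[1..\sigma]$, and $T=S\,\$\,P\,\#$, where $\$$ is a new character and $n=|T|$. We call \emph{red} the leaves whose positions lie in $S$.

\subsection{Matching statistics}

For a threshold $\theta\ge1$, let $\MS_\theta[i]$ be the length of the longest prefix of $P[i..]$ that occurs at least $\theta$ times in $S$, or zero if there is none. As in \cite{BCKM}, we represent this array by the left and right ends of maximal matches, and we obtain the right ends by reversing the strings.

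\begin{theorem}\label{thm:ms}
For every constant $\theta$, we can compute within budget an encoding of $\MS_\theta$ that takes $O(|P|)$ bits and supports access in constant time. A longest common substring of $S$ and $P$ can be found within budget.
\end{theorem}
\begin{proof}
Assume $|S|\ge\theta$, since otherwise all values are zero. Call a nonempty interval of $P$ \emph{good} if its substring occurs at least $\theta$ times in $S$. Nonempty subintervals of good intervals are good, and the maximal good intervals $[l_k,e_k)$ have increasing left ends and increasing right ends. Thus $\MS_\theta[i]=\max(0,e_k-i)$, where $k$ is the last index with $l_k\le i$, and $\MS_\theta[i]=0$ if there is no such index. Two bitvectors that mark the positions $l_k$ and $e_k-1$, indexed for rank and select, are therefore the desired encoding. By symmetry it suffices to compute the left ends.

Let $x$ be the leaf of position $i$ of $P$, let $c$ be the character that precedes this position in $T$, and let $v$ be the lowest ancestor of $x$ with at least $\theta$ red leaves. The label $W$ of $v$ has length $\MS_\theta[i]$. Position $i$ is a left end if and only if $v$ is not the root and $cW$ occurs fewer than $\theta$ times in $S$. This includes $i=0$, where $c=\$$. The first condition is a query. The second says that fewer than $\theta$ red leaves below $v$ have BWT character $c$. On a constant alphabet this is also a query, and in general we test it one bit at a time.

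We apply to the suffix tree the $b$ splits controlled by the radix strings of the BWT. Before each split we evaluate the following query at every leaf $x$ of $P$: $x$ has an ancestor with at least $\theta$ red leaves, and the lowest such ancestor has at least $\theta$ red leaves with the same control bit as $x$. We keep the conjunction of the answers in the label of $x$.

Let $G_j$ be the set of leaves below $v$ whose BWT character agrees with $c$ in its $j$ least significant bits. Assume that $G_j$ has at least $\theta$ red leaves, as is the case for $j=0$. After $j$ splits, $G_j$ is a cluster that contains $x$. Every smaller cluster that contains $x$ comes from a proper descendant of $v$, so it has fewer than $\theta$ red leaves. The next query therefore tests exactly whether $G_{j+1}$ has at least $\theta$ red leaves. By induction, all answers are positive if and only if $cW$ occurs at least $\theta$ times in $S$. We undo the $b$ partitions on the resulting bits, and we move them to text order with Theorem~\ref{thm:permute}. The $O(b)$ queries on $O(n)$ symbols take $O(nb/\kappa)$ work and $O(b\log^2n)$ depth.

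For the longest common substring, let $\theta=1$ and $e_0=0$. We write a packed sequence of steps $\pm1$. For each position $i$ of $P$ we write $e_k-e_{k-1}$ steps $+1$ if $i=l_k$, and in any case we then write one step $-1$. This is a merge whose chunks are delimited by the right ends, and whose control string results from a scan of the left ends. The prefix sum just before the negative step of position $l_k$ is $e_k-l_k$, and the largest of these values is the maximum over all prefix sums. We find the maximum with lookups on blocks and with prefix sums, and a rank query gives its position in $P$. If there is no good interval, the answer is the empty string.
\end{proof}

Setting $P=S$ and $\theta=2$ gives the longest repeat that starts at each position of $S$. More generally, with $P=S$, the value $\MS_{\theta+1}[i]+1$ is the length of the shortest prefix of $S[i..]\#$ that occurs at most $\theta$ times. Thus the \emph{distinguishing statistics} for a constant threshold are also computed within budget.

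\subsection{Maximal repeats and maximal unique matches}

A \emph{maximal repeat} of $T$ is a nonempty substring that is preceded by at least two distinct characters and followed by at least two distinct characters. A \emph{maximal unique match} is a nonempty string that occurs exactly once in $S$ and exactly once in $P$, and whose two occurrences cannot be extended to a longer match on either side. There can be $\Theta(n)$ objects of each kind, so we compute encodings from which they can be reported independently.

\begin{theorem}\label{thm:repeats}
Within budget we can count the maximal repeats of a string and the maximal unique matches of $S$ and $P$, and we can build encodings of $O(n\log\sigma)$ bits that report any maximal repeat in $O(1+\log_\sigma^\epsilon n)$ time, and any maximal unique match, as an interval of $P$, in constant time.
\end{theorem}
\begin{proof}
The maximal repeats are the labels of the internal nodes, other than the root, whose cluster contains a change at a leaf other than its first. With one query we select, for every such node, the first leaf of its second child. A selected leaf $r$ identifies its node, which is the lowest common ancestor of leaves $r-1$ and $r$. Given the index of a repeat, we find $r$ by a select query. The repeat starts at $\SA[r]$ and has length $\lce(\SA[r-1],\SA[r])$, so Theorem~\ref{thm:cst} applies.

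The maximal unique matches are the labels of the nodes whose cluster consists of one leaf of $S$ and one leaf of $P$, the second of which in suffix order is a change. We select the leaf of $P$ in each such node, and Theorem~\ref{thm:meta} returns the selected leaves in text order. We index this marking for select. The match that starts at a selected position $i$ of $P$ has length $\MS_1[i]$, which Theorem~\ref{thm:ms} provides in constant time.
\end{proof}

\end{document}
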